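\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage{mathtools,amssymb,booktabs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[F\'ary's covering theorem fails in dimension three]{The tetrahedron is not the worst convex body for lattice covering}
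\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'ary proved in 1950 that triangles have the largest lattice covering density among planar convex bodies. We show that the three-dimensional analogue is false: there are convex bodies arbitrarily close to a tetrahedron whose lattice covering density exceeds the tetrahedral value $125/63$. The examples lie on a path of polytopes joining the regular octahedron to the regular tetrahedron. They come from an exact formula for the first variation of the lattice covering density at the tetrahedron, valid for arbitrary convex perturbations of the four facets. As a consequence, some rank-three patterns of generators give Abelian Cayley digraphs that are asymptotically less efficient than those on three unrestricted generators.
\end{abstract}

\maketitle

\section{Introduction}

Which convex body is the hardest to cover space with? The lattice covering density of a convex body $C\subset\R^n$ is
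$$\theta^l(C)=\inf\left\{\frac{\vol(C)}{\det L}:\ L\text{ a lattice with }C+L=\R^n\right\}.$$
It is continuous in $C$ and affinely invariant, so by Macbeath's compactness theorem~\cite{Mac} it attains a maximum $\Theta_n$ in each dimension. F\'ary~\cite{Fary} showed that $\Theta_2=3/2$ and that the extremal bodies are the triangles.

In three dimensions the natural candidate is the tetrahedron, but until recently its density was itself unknown. Bambah~\cite{Bambah} found the value $5\sqrt5\pi/24=1.4635\ldots$ for the ball, and Lian and Xue~\cite{LX} found the value $9/8$ for the octahedron. For the tetrahedron, the so-called $84$-shape gives a covering of density $125/63=1.9841\ldots$; see~\cite{DF,FFZ}. Forcade and Lamoreaux~\cite{FL} proved that this covering is locally optimal, and Dougherty and Faber~\cite{DF} conjectured that it is globally optimal. Xue~\cite{Xue} has now proved the conjecture and found all optimal lattices. This gives $\Theta_3\ge125/63$, and the direct analogue of F\'ary's theorem would assert equality.

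We prove that equality fails, even locally. Let
\begin{gather*}
O=\{\bx\in\R^3:|x_1|+|x_2|+|x_3|\le1\},\\
T=\conv\{(1,1,1),(1,-1,-1),(-1,1,-1),(-1,-1,1)\}.
\end{gather*}
The vertices of the octahedron $O$ are the edge midpoints of the tetrahedron $T$. Keep these six points fixed and move the vertices of $T$ towards the center:
$$P_s=\conv(O\cup sT),\qquad \tfrac13\le s\le1.$$
Then $P_{1/3}=O$ and $P_1=T$, so the density at the two ends of this path is given by~\cite{LX} and~\cite{Xue}. Its maximum along the path is at neither end.

\begin{theorem}\label{thm:main}
As $s\to1^-$,
$$\theta^l(P_s)=\frac{125}{63}\left(1+\frac{1-s}{70}+o(1-s)\right).$$
In particular, $\Theta_3>125/63$, and the tetrahedron is not a local maximizer of the lattice covering density.
\end{theorem}

By continuity, the bodies with density greater than $125/63$ form an open set. This set therefore contains smooth strictly convex bodies arbitrarily close to $T$.

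Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:variation}, which gives the derivative of $\theta^l$ under any convex perturbation of the facets of $T$. The derivative compares the average of the perturbation over the facets with a weighted average over finitely many contact points. The two averages agree for affine perturbations, so the sign of the derivative is a delicate matter, and both signs occur.

The idea of testing extremality by perturbing the body against the contact points of its optimal lattices is due, in the covering setting, to Kallus~\cite{Kallus}. He used it to show that the three-dimensional ball is a local maximizer among centrally symmetric bodies. Our weights play the role of the eutaxy coefficients of Barnes and Dickson~\cite{BD}, and our holes correspond to maximal lattice-free simplices in the sense of~\cite{BHS}. For the zero perturbation, the estimates below reduce to the local optimality proved in~\cite{FL}.

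The proof of Theorem~\ref{thm:main} uses one deep external result, Xue's computer-assisted theorem, stated as Theorem~\ref{thm:xue}. Every other computation is displayed and can be checked by hand. We do not determine $\Theta_3$. Because Xue's theorem enters through a compactness argument, we also do not obtain an explicit value of $s$. An application to Abelian Cayley digraphs is given in Corollary~\ref{cor:cayley}.

\section{Normalization and proof outline}\label{sec:outline}

\subsection{The first variation}

Write
$$\bn_0=(1,1,1),\quad \bn_1=(1,-1,-1),\quad \bn_2=(-1,1,-1),\quad \bn_3=(-1,-1,1).$$
These vectors span $\R^3$ and sum to zero. We work with
$$\Delta=5T=\{\bx:\bn_i\cdot\bx+5\ge0\text{ for }0\le i\le3\},\qquad \vol(\Delta)=\frac{1000}{3},$$
and denote by $F_i$ the facet on which $\bn_i\cdot\bx=-5$. Let $G$ be the group of the $24$ linear symmetries of $\Delta$. Its diagonal matrices form a subgroup $V$ of order four, consisting of the sign changes with determinant one.

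Let $L_0=2\Z^3\cup\bigl((1,1,1)+2\Z^3\bigr)$ be the body-centered cubic lattice, and put
$$\Lambda=\diag(2,3,7)\,L_0,\qquad \det\Lambda=168.$$
The group $V$ preserves $\Lambda$. We shall see that $\Delta+\Lambda=\R^3$. This covering has density $125/63$, so it is the $84$-shape covering in symmetric coordinates.

\begin{theorem}[Xue~{\cite[Theorem~1.2]{Xue}}]\label{thm:xue}
Every tetrahedron has lattice covering density $125/63$. The lattices attaining this density form a single orbit under the linear parts of its affine symmetries.
\end{theorem}

A body $K$ satisfies $K+L=\R^3$ exactly when every coset of $L$ meets $K$. Call a coset of $\Lambda$ a {\it hole} if it misses the interior of $\Delta$. Section~\ref{sec:holes} shows that there are thirteen holes, and that each hole $h$ meets $\Delta$ in exactly four points $\bp_0(h),\ldots,\bp_3(h)$, with $\bp_i(h)$ in the relative interior of $F_i$. We call these points the {\it contacts} of $h$. Regarding vectors as columns, define
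$$S_h=\sum_{i=0}^3\bn_i\,\bp_i(h)^{\mathsf T},\qquad
\cW=\Bigl\{(\lambda_h):\lambda_h\ge0,\ \sum_h\lambda_hS_h=-\tfrac{20}{3}I\Bigr\}.$$
Since $\tr S_h=-20$, every $\lambda\in\cW$ has $\sum_h\lambda_h=1$. For matrices we write $\langle S,N\rangle=\tr(S^{\mathsf T}N)$, so that
\begin{equation}\label{eq:pairing}
\langle S_h,N\rangle=\sum_{i=0}^3\bn_i\cdot N\bp_i(h).
\end{equation}

Now let $f=(f_0,f_1,f_2,f_3)$ be any four convex functions on $\R^3$. For small $\eps>0$ consider the convex body
$$K_\eps(f)=\{\bx:\bn_i\cdot\bx+5\ge\eps f_i(\bx)\text{ for }0\le i\le3\}.$$
Let $\bar f_i$ be the mean value of $f_i$ on $F_i$, and put
$$\Phi_h(f)=\sum_{i=0}^3f_i(\bp_i(h)),\qquad \cM(f)=\max_{\lambda\in\cW}\sum_h\lambda_h\Phi_h(f).$$
For $R\in G$, define $f^R$ by $f^R_i=f_j\circ R$ whenever $R\bn_i=\bn_j$. Then $K_\eps(f^R)=R^{-1}K_\eps(f)$.

\begin{theorem}\label{thm:variation}
For any four convex functions $f$, as $\eps\to0^+$,
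$$\theta^l(K_\eps(f))=\frac{125}{63}\left(1+\frac{3\eps}{20}\Bigl(\min_{R\in G}\cM(f^R)-\sum_{i=0}^3\bar f_i\Bigr)+o(\eps)\right).$$
\end{theorem}

\subsection{Outline of the proof}

The volume of $K_\eps(f)$ is easy to expand. The task is to expand the largest determinant of a covering lattice. By Theorem~\ref{thm:xue}, a nearly optimal lattice is, up to a symmetry of $\Delta$, of the form $(I+N)\Lambda$ with $N$ small.

Section~\ref{sec:linear} shows that, to first order, such a lattice gives a covering precisely when
$$\langle S_h,N\rangle\ge\eps\,\Phi_h(f)\qquad\text{for all thirteen holes }h.$$
The largest value of $\tr N$ under these constraints is found by linear programming duality, and this produces $\cM(f)$.

The constraints do not force $N=O(\eps)$, because they leave one direction of deformation free. Section~\ref{sec:det} shows that the determinant decreases in that direction, so the first-order calculation is valid. Section~\ref{sec:completion} evaluates the formula for the polytopes $P_s$.

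\section{The holes of the optimal covering}\label{sec:holes}

\subsection{Classification}

Write points as $(x,y,z)$. Then
\begin{equation}\label{eq:sections}
\Delta=\{(x,y,z):|x+y|\le5+z,\ |x-y|\le5-z\}.
\end{equation}
The lattice $\Lambda$ is generated by $(4,0,0)$, $(0,6,0)$ and $(2,3,7)$. Its cosets therefore consist of horizontal layers at distance $7$ from one another.

\begin{table}[htbp]
\centering\small
\caption{The five types of holes and their contacts. The last column is the size of the orbit under $V$.}\label{tab:holes}
\begin{tabular}{@{}cccccc@{}}
\toprule
Type&$\bp_0$&$\bp_1$&$\bp_2$&$\bp_3$&Orbit\\\midrule
$A$&$(3,-4,-4)$&$(-3,-1,3)$&$(1,-1,3)$&$(-1,2,-4)$&4\\
$B$&$(-2,1,-4)$&$(-4,-2,3)$&$(0,-2,3)$&$(4,4,3)$&4\\
$C$&$(-4,3,-4)$&$(-2,0,3)$&$(2,0,3)$&$(4,-3,-4)$&2\\
$D$&$(0,-3,-2)$&$(-4,3,-2)$&$(4,-3,-2)$&$(0,3,-2)$&2\\
$E$&$(-2,-3,0)$&$(-2,3,0)$&$(2,-3,0)$&$(2,3,0)$&1\\
\bottomrule
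\end{tabular}
\end{table}

\begin{proposition}\label{prop:holes}
The holes are the five cosets in Table~\ref{tab:holes} and their images under $V$. Each of these five cosets meets $\Delta$ exactly in the four listed points, and $\bp_i$ lies in the relative interior of $F_i$. In particular, $\Delta+\Lambda=\R^3$.
\end{proposition}

\begin{proof}
The points in each row are congruent modulo $\Lambda$. All points of $\Delta$ have coordinates in $[-5,5]$. Thus only the heights $-4$ and $3$ matter for the cosets $A,B,C$, only $-2$ and $5$ for $D$, and only $0$ for $E$. Substituting these heights in~\eqref{eq:sections} gives exactly the listed points. Each $\bp_i$ satisfies $\bn_i\cdot\bp_i=-5$ and $\bn_j\cdot\bp_i>-5$ for $j\ne i$. So these cosets are holes, and so are their images under $V$.

Conversely, let $h$ be a hole. It has a layer at a height $z\in[-4,3)$. If $z=-3$, the next layer has height $4$, and applying $\diag(-1,1,-1)\in V$ moves it to height $-4$. We may therefore assume that $|z|<3$ or $-4\le z<-3$.

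\smallskip\noindent
{\it Case 1: $|z|<3$.} Choose $(x,y,z)\in h$ with $|y|\le3$. By~\eqref{eq:sections}, the line through this point in the $x$-direction meets the interior of $\Delta$ in an interval of length
$$10-2\max\{|y|,|z|\}.$$
The points of $h$ on this line are spaced at distance $4$, so $|y|=3$. Then $h$ meets both lines $y=3$ and $y=-3$, at the same values of $x$. The two intervals are $(z-2,z+2)$ and $(-z-2,-z+2)$. Hence $x\equiv2+z\equiv2-z\pmod4$, and $z\in\{0,\pm2\}$. These are the holes of types $E$ and $D$.

\smallskip\noindent
{\it Case 2: $z=-3-u$ with $0<u\le1$.} The interior of $\Delta$ is described at the two relevant heights by
\begin{align}
|x+y|&<2-u,& |x-y|&<8+u &&\text{at height }z,\label{eq:low}\\
|x-y|&<1+u,& |x+y|&<9-u &&\text{at height }z+7.\label{eq:high}
\end{align}
When $|y|\le3$, the first inequality in each line implies the second.

Applying $\diag(-1,-1,1)$ if necessary, choose $(x,y,z)\in h$ with $0\le y\le3$ and $x+y=2+\sigma$, where $-2<\sigma\le2$. Put $m=2y-\sigma$. Since the points $(x+4k,y,z)$, $k\in\Z$, all violate~\eqref{eq:low}, we have $|\sigma|\le u$. In particular, $-1\le m\le7$.

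For the points $(x+2+4k,y-3,z+7)$, the first coordinate minus the second is congruent to $3-m$ modulo $4$. They all violate~\eqref{eq:high}, so
$$m\in[u,2-u]\qquad\text{or}\qquad m\in[4+u,6-u].$$

If $m\in[u,2-u]$, consider $(x+2,y+3,z+7)\in h$. Its first two coordinates have difference $1-m$ and sum $7+\sigma$. Since $|1-m|<1+u$, we need $7+\sigma\ge9-u$. This forces $u=\sigma=m=1$, and $(x,y,z)=(2,1,-4)$. The hole has type $B$.

If $m\in[4+u,6-u]$, consider $(x+4,y-6,z)\in h$. Its first two coordinates have difference $12-m$ and sum $\sigma$. Since $|12-m|<8+u$, we need $|\sigma|\ge2-u$. This forces $u=1$, $\sigma=\pm1$ and $m=5$. Then $(x,y,z)$ is $(0,3,-4)$ or $(-1,2,-4)$, and the hole has type $C$ or $A$.

\smallskip
Every coset of $\Lambda$ either meets the interior of $\Delta$ or is one of these holes. In both cases it meets $\Delta$.
\end{proof}

\subsection{The contact matrices}

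Table~\ref{tab:holes} gives
\begin{gather*}
S_A=\begin{pmatrix}0&-6&0\\8&-6&0\\4&0&-14\end{pmatrix},\qquad
S_B=\begin{pmatrix}-10&-3&-7\\-2&-3&-7\\6&9&-7\end{pmatrix},\qquad
S_C=\begin{pmatrix}-12&6&0\\-4&6&0\\0&0&-14\end{pmatrix},\\
S_D=\begin{pmatrix}-8&0&0\\8&-12&0\\0&0&0\end{pmatrix},\qquad
S_E=\begin{pmatrix}-8&0&0\\0&-12&0\\0&0&0\end{pmatrix}.
\end{gather*}
For $\rho\in V$ we have $S_{\rho h}=\rho S_h\rho$. Averaging over an orbit therefore replaces $S_h$ by its diagonal part. The diagonals satisfy
\begin{equation}\label{eq:weights}
\begin{split}
17\,(0,-6,-14)+26\,(-10,-3,-7)+20\,(-8,-12,0)&=-420\,(1,1,1),\\
17\,(0,-6,-14)+13\,(-12,6,-14)+33\,(-8,-12,0)&=-420\,(1,1,1).
\end{split}
\end{equation}
Distribute the weights $17/63$, $26/63$ and $20/63$ equally among the holes of types $A$, $B$ and $D$, respectively, and give the other holes weight zero. By the first identity in~\eqref{eq:weights}, this defines an element $\lambda^*\in\cW$.

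\begin{lemma}\label{lem:kernel}
A matrix $N$ satisfies $\langle S_h,N\rangle=0$ for all holes of types $A$, $B$ and $D$ if and only if it is a multiple of
$$W=\begin{pmatrix}0&0&0\\0&0&9\\0&7&0\end{pmatrix}.$$
\end{lemma}

\begin{proof}
Conjugation by $V$ acts by four different characters on the diagonal entries and on the three pairs of opposite off-diagonal entries. The conditions therefore split into four independent systems.

The diagonals of $S_A,S_B,S_D$ are linearly independent, so $N$ has zero diagonal. In positions $(12,21)$, the matrices $S_A$ and $S_B$ have the independent pairs $(-6,8)$ and $(-3,-2)$. In positions $(13,31)$ they have the independent pairs $(0,4)$ and $(-7,6)$. These four entries of $N$ therefore vanish. In positions $(23,32)$ only $S_B$ is nonzero, and it gives the single condition $7N_{23}=9N_{32}$.
\end{proof}

\section{Linear inequalities for nearby lattices}\label{sec:linear}

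Fix $f$, and abbreviate $K_\eps=K_\eps(f)$ and $\Phi_h=\Phi_h(f)$. The functions $f_i$ are continuous and hence bounded on $2\Delta$. Since $K_\eps$ is convex, there is a constant $c$ such that
\begin{equation}\label{eq:sandwich}
(1-c\eps)\Delta\subseteq K_\eps\subseteq(1+c\eps)\Delta
\end{equation}
for all small $\eps$. We first obtain a necessary condition for covering. It requires no comparison between the sizes of $N$ and $\eps$.

\begin{lemma}\label{lem:necessary}
Suppose that $\eps_k\to0^+$, $N_k\to0$, and $K_{\eps_k}+(I+N_k)\Lambda=\R^3$. Then, for every hole $h$,
$$\liminf_{k\to\infty}\frac{\langle S_h,N_k\rangle}{\eps_k}\ge\Phi_h.$$
\end{lemma}

\begin{proof}
Otherwise there is $\eta>0$ such that $\langle S_h,N\rangle\le\eps(\Phi_h-4\eta)$ along a subsequence; we omit the index $k$. Let $\bp_i=\bp_i(h)$.

As $\bv$ ranges over $\R^3$, the quadruple $(\bn_i\cdot\bv)_i$ ranges over all quadruples with sum zero. There is therefore a unique $\bv$ for which the four numbers
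$$\bn_i\cdot(N\bp_i+\bv)-\eps f_i(\bp_i)$$
are equal, and $\bv\to0$ as $k\to\infty$. By~\eqref{eq:pairing}, their common value is at most $-\eps\eta$.

Consider the coset $(I+N)h+\bv$ of $(I+N)\Lambda$. Its points $\bx_i=(I+N)\bp_i+\bv$ tend to $\bp_i$. For large $k$,
$$\bn_i\cdot\bx_i+5\le\eps\bigl(f_i(\bp_i)-\eta\bigr)<\eps f_i(\bx_i),$$
so $\bx_i\notin K_\eps$.

By Proposition~\ref{prop:holes}, the remaining points of $h$ lie outside $(1+d)\Delta$ for some $d>0$. By~\eqref{eq:sandwich}, the preimage of $K_\eps$ under $\bx\mapsto(I+N)\bx+\bv$ lies in $(1+d)\Delta$ for large $k$. Thus the whole coset misses $K_\eps$, which contradicts the covering assumption.
\end{proof}

The strict form of the same inequalities is sufficient.

\begin{lemma}\label{lem:sufficient}
If a matrix $M$ satisfies $\langle S_h,M\rangle>\Phi_h$ for every hole $h$, then
$$K_\eps+(I+\eps M)\Lambda=\R^3$$
for all sufficiently small $\eps>0$.
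\end{lemma}

\begin{proof}
Suppose that $(I+\eps M)(\bq_\eps+\Lambda)$ misses $K_\eps$ along a sequence $\eps\to0^+$. After reducing modulo $\Lambda$ and passing to a subsequence, we may assume that $\bq_\eps\to\bq$. By~\eqref{eq:sandwich}, the coset $h=\bq+\Lambda$ is a hole.

Put $\bv=\bq_\eps-\bq$. The points $\bx_i=(I+\eps M)(\bp_i(h)+\bv)$ lie outside $K_\eps$. Since $\bx_i$ tends to a relative interior point of $F_i$, it can violate only the $i$th defining inequality when $\eps$ is small. Hence
$$\bn_i\cdot(I+\eps M)\bv+\eps\,\bn_i\cdot M\bp_i(h)<\eps f_i(\bx_i)\qquad(0\le i\le3).$$
When these inequalities are added, the terms containing $\bv$ cancel. Dividing by $\eps$ and passing to the limit gives $\langle S_h,M\rangle\le\Phi_h$, a contradiction.
\end{proof}

\section{A sharp determinant bound}\label{sec:det}

Let $d_\eps(f)$ be the supremum of $\det L$ over all lattices with $K_\eps(f)+L=\R^3$.

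\begin{proposition}\label{prop:det}
As $\eps\to0^+$,
$$d_\eps(f)=168\left(1-\frac{3\eps}{20}\min_{R\in G}\cM(f^R)+o(\eps)\right).$$
\end{proposition}

\begin{proof}
Note that $d_\eps(f^R)=d_\eps(f)$ for every $R\in G$.

\smallskip\noindent
{\it Lower bound.} The system $\langle S_h,M\rangle\ge\Phi_h(f)$ is feasible because $\langle S_h,-I\rangle=20$. The set $\cW$ is nonempty because it contains $\lambda^*$. Linear programming duality therefore gives
$$\max\{\tr M:\langle S_h,M\rangle\ge\Phi_h(f)\text{ for all }h\}=-\frac{3}{20}\cM(f).$$
Let $M$ attain the maximum. For each $\eta>0$, the matrix $M-\eta I$ satisfies the hypothesis of Lemma~\ref{lem:sufficient}. Hence
$$d_\eps(f)\ge168\left(1-\frac{3\eps}{20}\cM(f)-3\eta\eps+O(\eps^2)\right).$$
Since $\eta$ is arbitrary and $f$ may be replaced by any $f^R$, the lower bound follows.

\smallskip\noindent
{\it Upper bound.} It suffices to show that every sequence $\eps\to0^+$ has a subsequence along which the upper bound holds. Choose covering lattices $L_\eps$ for $K_\eps(f)$ with $\det L_\eps\ge d_\eps(f)-\eps^2$. By the lower bound, $\liminf\det L_\eps\ge168$.

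The intersection graph of a locally finite covering by closed sets is connected, so $L_\eps$ is generated by its vectors in $K_\eps-K_\eps$. The successive minima of these lattices are therefore uniformly bounded, and the lattices have uniformly bounded bases. Along a subsequence, these bases converge to a basis of a lattice $L$ with $\Delta+L=\R^3$ and $\det L\ge168$.

Proposition~\ref{prop:holes} and Theorem~\ref{thm:xue} show that $L=R\Lambda$ for some $R\in G$. Replacing $f$ by $f^R$, we may write
$$L_\eps=(I+N)\Lambda,\qquad N=N(\eps)\to0.$$
It remains to prove that
\begin{equation}\label{eq:goal}
\det(I+N)\le1-\frac{3\eps}{20}\cM(f)+o(\eps).
\end{equation}

Put $x=\tr N$. Every $\lambda\in\cW$ satisfies
\begin{equation}\label{eq:trace}
\sum_h\lambda_h\langle S_h,N\rangle=-\frac{20}{3}x.
\end{equation}
Taking a weight that attains $\cM(f)$ and applying Lemma~\ref{lem:necessary}, we obtain
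\begin{equation}\label{eq:tracebound}
x\le-\frac{3\eps}{20}\cM(f)+o(\eps).
\end{equation}

We now control the nonlinear part of the determinant. By Lemma~\ref{lem:necessary}, each $\langle S_h,N\rangle$ is bounded below by a constant multiple of $\eps$. The weight $\lambda^*$ is positive on all holes of types $A$, $B$ and $D$. Applying~\eqref{eq:trace} to $\lambda^*$ therefore gives
$$|\langle S_h,N\rangle|=O(\eps+|x|)$$
for these holes. Write $N=\tau W+N'$ with $\langle W,N'\rangle=0$. Then $\tau\to0$ and $\tr N'=x$, and Lemma~\ref{lem:kernel} gives $\|N'\|=O(\eps+|x|)$.

We have $\det(I+\tau W)=1-63\tau^2$. The derivative of the determinant is continuous and equals the trace at $I$. Hence
\begin{align*}
\det(I+N)&=1-63\tau^2+\tr N'+o(\|N'\|)\\
&\le1+x+\kappa\,(\eps+|x|),
\end{align*}
where $\kappa=\kappa(\eps)\ge0$ tends to zero. Once $\kappa<1$, the last expression is increasing in $x$. Substituting~\eqref{eq:tracebound} proves~\eqref{eq:goal}.
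\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:variation}]
Let $\bx$ lie in the relative interior of $F_i$. The ray through $\bx$ leaves $K_\eps(f)$ at the point
$$\Bigl(1-\frac{\eps}{5}f_i(\bx)+o(\eps)\Bigr)\bx.$$
The cone from the origin over each facet has one quarter of the volume of $\Delta$. By~\eqref{eq:sandwich} and dominated convergence,
$$\vol(K_\eps(f))=\frac{1000}{3}\left(1-\frac{3\eps}{20}\sum_{i=0}^3\bar f_i+o(\eps)\right).$$
Dividing by the expression in Proposition~\ref{prop:det} gives the theorem.
\end{proof}

For perturbations with tetrahedral symmetry, the linear program can be solved once and for all.

\begin{corollary}\label{cor:symmetric}
Let $f_0=\cdots=f_3=\varphi$, where $\varphi$ is convex and $G$-invariant. Let $\bar\varphi$ be its mean value on a facet, and put $\Phi'=\max\{\Phi_D,\Phi_E\}$. Then
$$\theta^l(K_\eps(f))=\frac{125}{63}\left(1+\frac{3\eps}{20}\bigl(\cM(f)-4\bar\varphi\bigr)+o(\eps)\right),$$
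where
$$\cM(f)=\frac{17\Phi_A+\max\{26\Phi_B+20\Phi',\ 13\Phi_C+33\Phi'\}}{63}.$$
\end{corollary}

\begin{proof}
Here $f^R=f$ for all $R\in G$, and $\Phi_h$ depends only on the type of $h$. Averaging over $V$, we may restrict attention to weights that are constant on each type. Such weights belong to $\cW$ exactly when they are nonnegative and the weighted sum of the diagonals is $-\frac{20}{3}(1,1,1)$.

Types $D$ and $E$ have the same diagonal, so we combine their total weights. This leaves three independent linear equations in four unknowns. Their nonnegative solutions form the segment whose endpoints are the two coefficient vectors in~\eqref{eq:weights}, divided by $63$. The maximum is attained at an endpoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $|\bx|_1=|x_1|+|x_2|+|x_3|$, and take
$$\varphi(\bx)=\max\{|\bx|_1-5,\,0\}.$$
Since $\varphi\ge0$ and $\varphi$ vanishes on $5O$, we have $5O\subseteq K_\eps(f)\subseteq\Delta$.

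The set $\Delta\setminus5O$ consists of four corner tetrahedra. On the corner containing the vertex $5\bn_j$, we have $\varphi(\bx)=\bn_j\cdot\bx-5$. The inequalities
$$\bn_i\cdot\bx+5\ge\eps(\bn_j\cdot\bx-5)\qquad(i\ne j)$$
replace this corner by the pyramid with the same base and with apex $5s\bn_j$, where $s=(1+\eps)/(1+3\eps)$. The inequality for $i=j$ holds automatically when $\eps\le1$. Thus
$$K_\eps(f)=5P_s,\qquad 1-s=2\eps+O(\eps^2).$$

On each facet, $\varphi$ vanishes on the medial triangle. On each of the other three triangles it is affine, with vertex values $0,0,10$. Hence
$$\bar\varphi=\frac34\cdot\frac{10}{3}=\frac52.$$
Table~\ref{tab:holes} gives
\begin{gather*}
\Phi_A=6+2+0+2=10,\qquad \Phi_B=2+4+0+6=12,\\
\Phi_C=6+0+0+6=12,\qquad \Phi_D=0+4+4+0=8,\qquad \Phi_E=0.
\end{gather*}
By Corollary~\ref{cor:symmetric},
$$\cM(f)=\frac{170+\max\{472,\,420\}}{63}=\frac{214}{21},\qquad \cM(f)-4\bar\varphi=\frac{4}{21}.$$
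Therefore
$$\theta^l(P_s)=\frac{125}{63}\left(1+\frac{\eps}{35}+o(\eps)\right)=\frac{125}{63}\left(1+\frac{1-s}{70}+o(1-s)\right).\qedhere$$
\end{proof}

In this example the body loses the fraction $\frac{105}{70}\eps$ of its volume, to first order, while the best covering lattice loses the fraction $\frac{107}{70}\eps$ of its determinant. The optimal first-order deformation of $\Lambda$ is
$$I-\eps\diag\Bigl(\frac{7}{10},\frac15,\frac{22}{35}\Bigr).$$

A simple rounding of the facets has the opposite effect. For $\varphi(\bx)=x_1^2+x_2^2+x_3^2$, the five values $\Phi_A,\ldots,\Phi_E$ are $92,104,108,84,52$, and $4\bar\varphi=100$. Then $\cM(f)=5948/63<100$, so the density decreases.

We close with the consequence for the degree--diameter problem. Let $X\subset\Z^3$ be a finite generating set containing $\mathbf 0$, and let $kX$ be its $k$-fold sumset. A homomorphism $\pi$ from $\Z^3$ onto a finite Abelian group $H$ defines a Cayley digraph on $H$ with generators $\pi(X)$. This digraph has diameter at most $k$ exactly when $\pi(kX)=H$. Let $M_X(k)$ be the largest order of such a digraph. The counting bound is $M_X(k)\le|kX|$.

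The set $X=\{\mathbf0,\mathbf e_1,\mathbf e_2,\mathbf e_3\}$ corresponds to three unrestricted generators. In that case, Theorem~\ref{thm:xue} and the results of Dougherty and Faber~\cite{DF} give $M_X(k)/|kX|\to63/125$. Other patterns of generators are less efficient.

\begin{corollary}\label{cor:cayley}
There is a finite generating set $X\subset\Z^3$ containing $\mathbf0$ such that
$$\limsup_{k\to\infty}\frac{M_X(k)}{|kX|}<\frac{63}{125}.$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, there is a rational $s$ with $\theta^l(P_s)>125/63$. Let $Q$ be a dilate of $P_s$ that has integer vertices and contains $[-1,1]^3$, and put $X=Q\cap\Z^3$.

Suppose that $\pi(kX)=H$, and let $L=\ker\pi$. Then $kX+L=\Z^3$. Since $kX\subset kQ$ and $Q+\Z^3=\R^3$, it follows that $(k+1)Q+L=\R^3$. Consequently,
$$|H|=\det L\le\frac{(k+1)^3\vol(Q)}{\theta^l(P_s)}.$$
Khovanskii's theorem~\cite{Kho} states that $|kX|=\vol(\conv X)\,k^3+O(k^2)$ for every finite generating set of $\Z^3$ containing $\mathbf0$. Here $\conv X=Q$, so the upper limit is at most $1/\theta^l(P_s)<63/125$.
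\end{proof}

\end{document}
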